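\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{epigraph}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\let\ge\geqslant
\let\le\leqslant
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\lay{\mathcal L}
\def\HH{\mathcal H}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cZ{\mathcal Z}
\def\NN{\mathcal N}
\def\Mb{\overline{\mathcal M}}
\def\one{\mathbf 1}
\def\nn{\mathbf n}
\def\ff{\mathbf f}
\def\e{\boldsymbol\varepsilon}
\def\pt{\mathrm{pt}}
\def\tr{\operatorname{tr}}
\def\pr{\operatorname{pr}}
\def\la{\langle}
\def\ra{\rangle}

\title[Closed formulas in every genus]{On closed formulas for the numbers of curves of every genus on del Pezzo surfaces of degree at most 3}
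\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that on del Pezzo surfaces with $K^2\le3$ the count of curves of given genus and anticanonical degree has a solution in closed form. For example, a cubic surface contains $27(3m-2)2^{m-1}m^{m-5}$ rational curves of degree $m$ through $m-1$ general points. In each genus $g\ge2$ the generating series is a rational function, with two poles, of the tree function, and its first $9(g-1)$ coefficients determine all the others. As a consequence, the logarithmic square root rule which relates the wall-crossing invariant counts of real rational curves to the complex counts becomes an exact identity.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.47\textwidth}
\epigraph{Seek simplicity and distrust it.}{A.\,N.~Whitehead}

\section{Introduction}
\subsection{Problem formulation}
The number of curves of given genus and divisor class that pass through a general collection of points on a del Pezzo surface can be computed recursively. This was achieved for rational curves in \cite{KM}, \cite{GP}, and for any genus in \cite{CH}, \cite{Va}, \cite{SS}, \cite{Br}. Closed formulas valid in all degrees are usually not expected, since already the count of plane rational curves is governed by the sixth Painlev\'e equation \cite{Du}.

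A hint that surfaces of small degree behave differently came from real geometry. For del Pezzo surfaces with $K^2\le3$, S.~Finashin and V.~Kharlamov \cite{FK} constructed signed counts of real rational curves of given anticanonical degree which do not depend on the real structure. They expressed these counts, and through them certain second moments of genus $0$ Gromov--Witten invariants, in terms of the {\it tree function}
\[
T=T(x)=\sum_{m\ge1}m^{m-1}\frac{x^m}{m!},\qquad x=Te^{-T}.
\]
For the numbers of complex rational curves they obtained a quadratic recursion and the logarithmic growth rate (see also \cite{FK2} for conic bundles).

This raises a question: {\it Is the tree function a peculiarity of signed counts in genus $0$, or does it govern the enumeration of all curves, of any genus, on these surfaces?}

In this paper we show that the latter is the case.

\subsection{Main results}
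Let $X$ be a general complex del Pezzo surface of degree $d=K^2\le4$, and let $\lay^m$ be the {\it layer} of effective classes $\alpha$ with $-K\alpha=m$. We denote by $GW_{g,\alpha}$ the genus $g$ Gromov--Witten invariant of $\alpha\in\lay^m$ with $m+g-1$ point insertions, and put
\[
N_{g,m}=\sum_{\alpha\in\lay^m}GW_{g,\alpha}.
\]
These invariants are enumerative \cite{Va}. So $N_{g,m}$ is the number of irreducible curves of geometric genus $g$ and anticanonical degree $m$ through $m+g-1$ general points. We use the constants
\[
\begin{array}{c|cccc}
d&1&2&3&4\\ \hline
a&60&6&2&1\\
\sigma&1/6&1/4&1/3&1/2\\
h=1/(\sigma(1-\sigma))&36/5&16/3&9/2&4\\
\rho=\sigma/(1-\sigma)&1/5&1/3&1/2&1
\end{array}
\]
and the generating series
\[
\Phi_g=\sum_{m\ge1}N_{g,m}\frac{(x/a)^m}{(m+g-1)!}.
\]

\begin{theorem}\label{low}
For $d\le4$ and every $m\ge1$,
\[
N_{0,m}=d^2a^m(hm-3)\,m^{m-5}.
\]
For $d\le3$,
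\[
24\,\Phi_1=(d+1)\log(1+\rho T)-\log(1-T)-dT.
\]
\end{theorem}

Our main result covers all the remaining genera.

\begin{theorem}\label{main}
Let $d=1,2,3$ and, respectively, $b=4,5,7$. For every $g\ge2$,
\[
\Phi_g=\frac{U_g(T)}{(1-T)^{5(g-1)}(1+\rho T)^{b(g-1)}},\qquad U_g\in\Q[T],\quad \deg U_g\le(b+2)(g-1).
\]
As $T\to1$, we have $\Phi_g\sim c_g(1-T)^{5-5g}$, where
\[
c_g=\frac{(d^2h)^{1-g}}{(3g-3)!}\int_{\Mb_{g,3g-3}}\psi_1^2\cdots\psi_{3g-3}^2 .
\]
\end{theorem}

\begin{cor}\label{finite}
For $d\le3$ and $g\ge2$, the numbers $N_{g,m}$ with $m\le(b+2)(g-1)$ determine $U_g$, and hence all the numbers
\[
N_{g,m}=a^m(m+g-1)!\;[T^m]\big((1-T)e^{mT}\Phi_g\big).
\]
As $m\to\infty$,
\[
N_{g,m}\sim\frac{\sqrt{2\pi}\,c_g}{2^{5(g-1)/2}\,\Gamma(\frac{5g-5}2)}\,(am)^m\,m^{\frac{7g}2-4}.
\]
\end{cor}

The distribution of the curves among the classes of a layer obeys the same law. For a polynomial function $P$ on $H_2(X;\Q)$, let $\Phi_g^P$ be the series obtained from $\Phi_g$ by replacing $N_{g,m}$ with the moment $\sum_{\alpha\in\lay^m}P(\alpha)GW_{g,\alpha}$. Taken together, these moments determine each individual invariant $GW_{g,\alpha}$.

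\begin{theorem}\label{moments}
Let $d\le3$, $g\ge0$, and let $P$ be any polynomial, with $P(0)=0$ if $g=1$. Then
$\Phi_g^P\in\Q\big[T,\frac1{1-T},\frac1{1+\rho T}\big]$.
\end{theorem}

The assumption $d\le3$ is essential here: for $d=4$ the statement fails already in genus $0$ (see Section \ref{other}).

Finally, we return to real curves. Let $\NN_m$ be the wall-crossing invariant count of \cite{FK} for real rational curves of degree $m$ with at most one real point-constraint. It was observed there that $\NN_m$, when nonzero, grows like $\sqrt{N_{0,m}}$ on the logarithmic scale. In fact there is an identity.

\begin{cor}\label{root}
For $d\le3$ and even $m$,
\[
N_{0,m}=\tfrac14\,m(hm-3)\,\NN_m^2 .
\]
For odd $m$, we have $N_{0,m}=(9m-6)\NN_m^2$ if $d=3$, and $N_{0,m}=\frac9{16}(12m-5)\NN_m^2$ if $d=1$.
\end{cor}

\subsection{Plan of the paper}
Section \ref{prelim} collects the known results that we use. In Section \ref{sect-low} we prove Theorem \ref{low} and show that the monodromy invariant part of the big quantum cohomology is swept out by straight lines, with $T$ as an affine parameter on them. The quantum product is not semisimple along these lines, so the Givental--Teleman formula does not apply there. In Section \ref{sect-split} we pass to the limit in that formula and split off one copy of the theory of a point. We do not compute the residual theory, but show that its correlators are monomials in a single variable. In Section \ref{sect-main} we deduce Theorems \ref{main} and \ref{moments}, and find $\Phi_2$ for cubic surfaces. Section \ref{concluding} contains remarks on the residual theory and on other del Pezzo surfaces.

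\subsection{Sources}
The model for Theorem \ref{main} is the structure theorem for Hurwitz numbers in \cite{GJV}. The exponent in Corollary \ref{finite} is the one predicted for plane curves in \cite{DI}. Restriction of the WDVV equation to layers comes from \cite{FK}. Monodromy reduction and a nilpotent eigenvector of the quantum product were used for Fano complete intersections by X.~Hu \cite{Hu}, and non-semisimple Frobenius manifolds of dimension 3 were studied in \cite{LP}. Splitting quantum cohomology along the eigenvalues of the Euler field is a standard device in genus 0 (see \cite{KKPY}). The transformation used in Lemma \ref{infinity} is Dubrovin's inversion symmetry in the form found in \cite{DSS}.

\section{Preliminaries}\label{prelim}
\subsection{Quantum cohomology}
We equip $\HH=H^*(X;\C)$ with the Poincar\'e pairing $(\cdot,\cdot)$ and put $H=-K$, $\Pi=K^\perp\otimes\C$. Then $\HH=\HH_0\oplus\Pi$, where $\HH_0$ is spanned by $\one,H,\pt$, and $\dim\Pi=9-d$. The Weyl group $W$, of type $E_8,E_7,E_6,D_5$ for $d=1,2,3,4$, acts irreducibly on $\Pi$. It preserves all Gromov--Witten invariants, since it acts by monodromy.

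For $\tau=t_0\one+t_1H+t\,\pt+y$, $y\in\Pi$, the genus $g$ potential is
\[
F_g(\tau)=\frac{\delta_{g,0}}6\int_X\tau^3-\delta_{g,1}\frac{d}{24}t_1+\sum_{m\ge1}\sum_{\alpha\in\lay^m}GW_{g,\alpha}\,e^{mt_1+y\alpha}\frac{t^{m+g-1}}{(m+g-1)!}.
\]
We put $x=ate^{t_1}$. At the points of $\HH_0$ we have, for $y\in\Pi$ and $2g-2+n>0$,
\begin{equation}\label{FPhi}
\partial_y^nF_g=t^{g-1}\Phi_g^P,\qquad P(\alpha)=(y\alpha)^n .
\end{equation}
The quantum product is denoted by $*$, and the Euler field is $E=t_0\one+H-t\,\pt$. The grading operator $\mu$ equals $-1,0,1$ on $H^0,H^2,H^4$.

The layer $\lay^1$ consists of $240,56,27,16$ lines for $d=1,2,3,4$, and of $-K$ if $d=1$. The projection of a line to $\Pi$ has square $-(1+\frac1d)$. Up to a factor, $(y,y)$ is the only quadratic invariant of $W$. For $d\le3$ there is no cubic invariant, and $(y,y)^2$ is the only quartic one. Averaging over the orthogonal group, we therefore get
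\begin{equation}\label{lines}
\sum_{\text{lines }L}(yL)^2=-da\,(y,y),\qquad \sum_{\text{lines }L}(yL)^4=3a\rho\,(y,y)^2\quad(\text{the latter for }d\le3).
\end{equation}

\subsection{Givental's formalism}\label{formalism}
We follow \cite{Gi}, \cite[\S3]{CI} and \cite[\S2]{PPZ}. Let $V$ be a vector space with a nondegenerate symmetric form. A {\it potential} on $V$ is an expression $\exp\sum\hbar^{g-1}\cF_g(q)$, $q=\sum q_jz^j\in V[[z]]$, considered up to a constant factor. It is described by its {\it correlators}
\[
\la v_1\psi^{j_1},\dots,v_n\psi^{j_n}\ra_g^w,\qquad 2g-2+n>0,
\]
which are the derivatives of $\cF_g$ along $v_1z^{j_1},\dots,v_nz^{j_n}$ at the point $q=-zw(z)$. We call $w\in V[[z]]$ the {\it vacuum}. For all the potentials below, the correlators are homogeneous in $w$ of degree $2-2g-n$ (the dilaton equation).

A series $G(z)$ of isomorphisms $V\to V'$ is {\it unitary} if $(G(-z)v,G(z)v')=(v,v')$. It transforms a potential $\cZ$ on $V$ into a potential $\widehat G\cZ$ on $V'$, compatibly with composition. A correlator of $\widehat G\cZ$ at a vacuum $w$ is a finite sum over stable graphs, weighted by the inverse orders of their automorphism groups. The vertices carry the correlators of $\cZ$ at the vacuum $G^{-1}w$, the legs carry $G^{-1}(\psi)$, and each edge carries the bivector which corresponds to the bilinear form
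\begin{equation}\label{edge}
\frac{(v,v')-(G(-\psi)v,\,G(-\psi')v')}{\psi+\psi'}.
\end{equation}

Let $\cD$ be the Witten--Kontsevich potential on $\C$, whose correlators at the vacuum $1$ are the integrals of $\psi$-classes over $\Mb_{g,n}$. Potentials of the form $\widehat G\cD^{\otimes r}$ are called {\it semisimple}. At a constant vacuum $w$ where they are defined, their correlators come from a cohomological field theory with unit $w$ \cite[\S2]{PPZ}.

For a self-adjoint operator $C$ we put
$\widehat{C/z}=-\frac1{2\hbar}(Cq_0,q_0)-\sum_j(Cq_{j+1})\cdot\partial/\partial q_j$.
Quantization is a projective representation. So, if $G,C,C'$ depend on a parameter and $z\partial G=CG-GC'$, then
\begin{equation}\label{gauge}
\widehat G^{-1}\big(\partial-\widehat{C/z}\big)\widehat G=\partial-\widehat{C'/z}+\text{a scalar}.
\end{equation}

Let $\cA_\tau$ be the ancestor potential of $X$. Its correlators without $\psi$ at the vacuum $\one$ are the derivatives of $F_g$ at $\tau$. The quantum cohomology of $X$ is generically semisimple \cite{BM}. The series $F_0$ converges for small $x$ and $y$, as follows from Section \ref{genus0}, where nothing from this subsection is used. Hence the following holds in this domain (see \cite{Gi}, \cite{Te}, and \cite[Theorem 1.4 and \S\S3--6]{CI}).

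\begin{theorem}\label{GT}
\,
\begin{enumerate}
\item Each correlator of $\cA_\tau$ is a polynomial in the coefficients of $w$ and in $\det(w(0)*)^{-1}$, and it is holomorphic in $\tau$.
\item For $v\in\HH$, we have $\partial_v\cA_\tau=\widehat{(v*)/z}\,\cA_\tau$, up to adding a scalar multiple of $\cA_\tau$.
\item On a dense open set the eigenvalues $u_i$ of $E*$ are distinct, and there $\cA_\tau=\widehat R\,\cD^{\otimes(12-d)}$. The columns $R_i(z)$ of $R$ start with the normalized idempotents, and $e^{u_i/z}R_i$ are formal solutions of
\begin{equation}\label{QDE}
\big(z\partial_z+z^{-1}E*{}+\mu\big)Y=0.
\end{equation}
\end{enumerate}
\end{theorem}

We also need Ionel's vanishing, in the form proved by Faber and Pandharipande.

\begin{theorem}[{\cite[Proposition 2]{FP}}]\label{Ionel}
Every monomial of degree $\ge\max(g,1)$ in the $\psi$- and $\kappa$-classes on $\Mb_{g,n}$ is a combination of push-forwards of tautological classes from the boundary divisors.
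\end{theorem}

In particular, for $g\le1$ all tautological classes are combinations of classes of strata.

\section{Proof of Theorem \ref{low}}\label{sect-low}
In this section $d\le4$. We put $D=x\frac{\partial}{\partial x}=\frac T{1-T}\frac{\partial}{\partial T}$.

\subsection{Rational curves}\label{genus0}
By $W$-invariance, $\HH_0$ is a subalgebra for $\tau\in\HH_0$. The quantum part of $F_0|_{\HH_0}$ is $\Phi_0/t$. Write $\Phi_0=d^2\varphi$. Then the third derivatives $\partial_{t_1}^{4-j}\partial_t^{j-1}(\Phi_0/t)$, $1\le j\le4$, are equal to $d^2\varphi_j/t^j$, where
\[
\begin{gathered}
\varphi_1=D^3\varphi,\qquad \varphi_2=D^2(D-1)\varphi,\\
\varphi_3=D(D-1)(D-2)\varphi,\qquad\varphi_4=(D-1)(D-2)(D-3)\varphi .
\end{gathered}
\]
The associativity relation $(H*H,\pt*\pt)=(H*\pt,H*\pt)$ reads
\begin{equation}\label{WDVV}
\varphi_4=\varphi_2^2-\varphi_1\varphi_3 .
\end{equation}
It determines all $N_{0,m}$ from $N_{0,1},N_{0,2},N_{0,3}$. For $d=1,2,3,4$ these initial values are (see \cite[\S6.2]{FK})
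\[
(252,5130,446400),\quad(56,138,1248),\quad(27,27,84),\quad(16,10,16),
\]
and they agree with the formula in the theorem. So it suffices to check that $\varphi=\sum(hm-3)m^{m-4}x^m/m!$ satisfies (\ref{WDVV}).

For this series we claim that
\begin{equation}\label{phij}
\varphi_j=T^j\Big(\frac h{1-T}-\frac3j\Big).
\end{equation}
For $j=1$ this is the equality $D^3\varphi=hDT-3T$. Both sides of (\ref{phij}) satisfy the relations $D\varphi_{j+1}=(D-j)\varphi_j$, and $D$ is injective on series without constant term. This proves the claim. With $\lambda=h/(1-T)$, relation (\ref{WDVV}) becomes the identity
\[
\lambda-\tfrac34=(\lambda-\tfrac32)^2-(\lambda-3)(\lambda-1),
\]
and the first formula of Theorem \ref{low} follows.

\subsection{A family of null lines}
We introduce coordinates $u,Q,T$ on $\HH_0$ by
\[
t_0=u+dQ(1-\tfrac12T),\qquad t_1=\log(Q/a)-T,\qquad t=T/Q,
\]
which agrees with $x=Te^{-T}$. We also put
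\[
\nn=\pt-QH-\tfrac12dQ^2\one,\qquad \e=\frac{H+dQ\one}{\sqrt d},\qquad \omega=\frac{1-T}{\sqrt d\,hQ}.
\]
The only nonzero products in the basis $\one,\e,\nn$ are $(\one,\nn)=(\e,\e)=1$. Moreover,
\begin{equation}\label{fields}
\partial_u=\one,\quad Q\partial_T=\nn,\quad Q\partial_Q=\sqrt d\,(1-T)\e-\tfrac TQ\nn,\quad E=u\partial_u+Q\partial_Q .
\end{equation}
So the $T$-curves are straight null lines, and $(\nn,v)=\partial_vu$ for $v\in\HH_0$.

\begin{proposition}\label{algebra}
At the points of $\HH_0$, for $v\in\HH$ and $y,y'\in\Pi$,
\[
\nn*v=(\nn,v)\nn,\qquad \e*\e=\omega^{-1}\e+\nn,\qquad \e*y=0,\qquad y*y'=(y,y')\nn .
\]
\end{proposition}

\begin{proof}
By (\ref{phij}), $\partial_{t_1}^{4-j}\partial_t^{j-1}F_0=d^2Q^j(\lambda-3/j)$. This gives
\[
(\nn*H,H)=d^2Q^2,\qquad(\nn*H,\pt)=\tfrac12d^2Q^3,\qquad(\nn*\pt,\pt)=\tfrac14d^2Q^4.
\]
Since $(\nn,H)=-dQ$ and $(\nn,\pt)=-\frac12dQ^2$, the first formula holds for $v\in\HH_0$. Similarly $(\e*\e,\e)=\sqrt d\,Q\lambda=\omega^{-1}$, which gives the second formula.

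By Schur's lemma, $\HH_0$ acts on $\Pi$ through a character. This character kills the nilpotent element $\nn$, so its value on $\e$ is $0$ or $\omega^{-1}$. For $T=0$, (\ref{lines}) gives $H*y=-dQy$, and the value is $0$. By continuity it is $0$ everywhere, so the character is $(\nn,\cdot)$. The remaining statements follow from this and from the absence of cubic invariants, which holds for $D_5$ as well.
\end{proof}

The vector $\ff=\e+\omega\nn$ satisfies $(\ff,\ff)=1$ and $\ff*\ff=\omega^{-1}\ff$. The proposition shows that
\begin{equation}\label{det}
\det(v*)=\omega^{-1}(\ff,v)\,(\nn,v)^{11-d}.
\end{equation}
In particular, $E*$ has a simple eigenvalue $u+dhQ$ with eigenvector $\ff$, and all its other eigenvalues are equal to $u$.

The proposition also gives $\partial_y^2F_0=(y,y)u$ on $\HH_0$, that is,
\begin{equation}\label{second}
\Phi_0^P=-d\,(y,y)\big(T-\tfrac12T^2\big)\quad\text{for } P(\alpha)=(y\alpha)^2 .
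\end{equation}
For $d\le3$, this is the formula for the second moments found in \cite{FK} by counting real curves.

\subsection{Elliptic curves}
At semisimple points, and hence everywhere, $F_1$ satisfies the relation of Dubrovin and Zhang \cite{DZ} for the derivative along $E*E$. For a surface it reads
\[
\partial_{E*E}F_1=-\tfrac12\tr\big(\mu^2\circ E*\big)-\tfrac1{24}\tr\big((\mu E-E)*\big).
\]
We evaluate it at the points of $\HH_0$ with $u=0$. Put
\[
\Delta=(1-T)^2+hT=(T+\rho)(T+\rho^{-1}).
\]
By (\ref{fields}) and Proposition \ref{algebra},
\begin{equation}\label{E2}
E*E=dQ\,(hQ\partial_Q+\Delta\partial_T).
\end{equation}
The first trace is $2t_0=dQ(2-T)$. Next, $\mu E-E=-2t_0\one-H=-dQ(1-T)\one-\sqrt d\,\e$, so the second trace is $-dQ\big((12-d)(1-T)+\lambda\big)$. Since $Q\partial_QF_1=-d/24$, we obtain
\[
24\Delta\,\partial_TF_1=dh-12-d+dT+\frac h{1-T},
\]
or, equivalently,
\begin{equation}\label{F1}
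24\,\partial_TF_1=\frac1{1-T}+\frac{d+1}{T+\rho^{-1}}+\frac{(d+1)(h-1-\rho)-12}{\Delta}.
\end{equation}
The last numerator vanishes for $d=1,2,3$. As $24F_1=24\Phi_1+dT-d\log(Q/a)$, integration gives the second formula of Theorem \ref{low}. \qed

\begin{proof}[Proof of Corollary \ref{root}]
The explicit formulas of \cite{FK} can be written as
\[
\NN_{2n}=2^{n-2}d\,a^nn^{n-3},\qquad \NN_{2n+1}=\NN_1a^n(2n+1)^{n-2},
\]
where $\NN_1=8$ for $d=1$ and $\NN_1=3$ for $d=3$. It remains to square them and compare with Theorem \ref{low}.
\end{proof}

\section{Splitting off the simple eigenvalue}\label{sect-split}
From now on $d\le3$, so that $2\sigma\notin\Z$. We work on the surface $u=0$ in $\HH_0$, with coordinates $Q,T$ and with $|T|$ small. We put
\[
\gamma=\frac1{1-2\sigma},\quad \delta=\rho^{-1}-\rho,\quad\beta=\frac{T+\rho^{-1}}\delta,\quad s=\frac{T+\rho}\beta,\quad S=Q^{2\sigma-1}s .
\]
Thus $\gamma=\frac32,2,3$ for $d=1,2,3$, and $b=2\gamma+1$.

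\subsection{Formal solutions}\label{solutions}
Let first $Q=1$. For $Y=A\one+B\e+C\nn$ and $\theta=z\partial_z$, equation (\ref{QDE}) becomes
\begin{equation}\label{system}
\begin{aligned}
\theta A&=A+\sqrt d\,B,\\
z\theta B&=-\sqrt d\,(1-T)A-dhB-\sqrt d\,zC,\\
\theta(zC)&=TA-\sqrt d\,(1-T)B .
\end{aligned}
\end{equation}
The key fact is that its solutions depend linearly on $T$. Namely, substitution shows that if $(A,B,C)$ is a solution for $T=0$, then
\begin{equation}\label{linear}
(A,\;B,\;C+TA/z)
\end{equation}
is a solution for every $T$. By Proposition \ref{algebra}, it also satisfies $z\partial_TY=\nn*Y$.

For $T=0$ we look for solutions with $A=\sum A_jz^j$, where $j$ runs over $\nu+\Z_{\ge0}$ and $A_\nu=1$. The first and the third equations give
\[
\sqrt d\,B=\sum(j-1)A_jz^j,\qquad zC=\sum\frac{1-j}jA_jz^j,
\]
and the second one turns into
\[
dh\,(j-\sigma)(j-1+\sigma)A_j=-j(j-1)(j-2)A_{j-1}.
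\]
So there is a formal solution for $\nu=\sigma$ and one for $\nu=1-\sigma$. We extend them to all $T$ by (\ref{linear}) and write them, respectively, as $\delta z^{\sigma-1}Z_+$ and $z^{-\sigma}Z_-$. Then $Z_\pm$ are power series in $z$, with
\begin{equation}\label{leading}
\begin{aligned}
Z_+&=\beta\nn+O(z),&(\nn,Z_+)&=z/\delta+O(z^2),\\
Z_-&=(T+\rho)\nn+O(z),\qquad&(\nn,Z_-)&=z+O(z^2).
\end{aligned}
\end{equation}
The simple eigenvalue gives a third formal solution $e^{dh/z}Z_0$, with $Z_0=\ff+O(z)$. Since $(\nn,\ff)=0$, it also depends on $T$ according to (\ref{linear}).

Let $V=\C\xi_-\oplus\C\xi_+\oplus\Pi$, where $\xi_\pm$ are null vectors orthogonal to $\Pi$ and $(\xi_-,\xi_+)=1$. Let $\xi_0$ be a unit vector orthogonal to $V$. We define $G(z):\C\xi_0\oplus V\to\HH$ by
\begin{equation}\label{G}
G\xi_0=Z_0,\qquad G\xi_+=Z_+,\qquad G\xi_-=\frac{Z_--sZ_+}z,\qquad G|_\Pi=\mathrm{id}.
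\end{equation}
By (\ref{leading}), this is a power series. Let $\mu_0\xi_\pm=\pm(1-\sigma)\xi_\pm$ and $\mu_0=0$ on $\C\xi_0\oplus\Pi$. We extend $G$ to other values of $Q$ by
\begin{equation}\label{Ghom}
G(Q,T;z)=Q^{-\mu}\,G(1,T;z/Q)\,Q^{\mu_0}.
\end{equation}
Finally, we put $\pr_0v=(\xi_0,v)\xi_0$ and $Jv=(\xi_+,v)\xi_+$.

\begin{lemma}\label{unitary}
The series $G$ is unitary, and for $\partial=\partial_Q$ and $\partial=\partial_T$
\[
z\,\partial G=(\partial\tau*)\,G-G\,\big(\partial(dhQ)\pr_0+(\partial S)J\big).
\]
\end{lemma}

\begin{proof}
Let $Q=1$, and write $[Z,Z']=(Z(-z),Z'(z))$. The operator $E*$ is self-adjoint and $\mu$ is skew-adjoint. So, if $z^\nu Z$ and $z^{\nu'}Z'$ are solutions, then $\theta[Z,Z']=-(\nu+\nu')[Z,Z']$. As $2\sigma\notin\Z$, this gives $[Z_\pm,Z_\pm]=0$. It also shows that $[Z_+,Z_-]$ is proportional to $z$, and by (\ref{leading}) the factor is $\beta-(T+\rho)/\delta=1$. In the same way $[Z_0,Z_0]=1$. The equations for $[Z_0,Z_\pm]$ have an irregular singularity at $z=0$, so these series vanish. Hence $G$ is unitary.

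By (\ref{G}), the columns of $Y=G\,e^{(dh\pr_0+sJ)/z}z^{-\mu_0}$ are our three solutions and the constant solutions $y\in\Pi$. The operators $E*$ and $\partial_T\tau*$ at $(Q,T)$ are obtained from those at $(1,T)$ by conjugating with $Q^{-\mu}$ and multiplying by $Q$. Therefore
\[
Q^{-\mu}Y(z/Q)=G(Q,T;z)\,e^{(dhQ\pr_0+SJ)/z}z^{-\mu_0}
\]
satisfies (\ref{QDE}) and is annihilated by $z\partial_T-\partial_T\tau*$. It is also annihilated by $\theta+Q\partial_Q+\mu$, and thus by $zQ\partial_Q-E*$. These are the required equations.
\end{proof}

\subsection{The residual potential}
\begin{proposition}\label{split}
We have $\cA_\tau=\widehat G(\cD\otimes\cZ_\tau)$, where $\cZ_\tau$ is a $W$-invariant potential on $V$. Its correlators are holomorphic in $Q,T$, and polynomial in the coefficients of the vacuum $w$ and in $(\xi_+,w(0))^{-1}$. They are limits of the correlators of a sequence of semisimple potentials on $V$.
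\end{proposition}

\begin{proof}
Fix $\tau$, and let $\tau'$ vary in a neighborhood of $\tau$ in the whole space $\HH$. The simple eigenvalue persists. The corresponding solution $Z_0(\tau')$ is found recursively by inverting $E*$ minus this eigenvalue on the complementary invariant subspace. So its coefficients are holomorphic in $\tau'$.

Project the columns $G|_V$ onto the orthogonal complement of $Z_0(\tau')$ with respect to $[\cdot,\cdot]$, and multiply them by the inverse square root of their Gram operator. We get a holomorphic family of unitary series $G'$, with $G'\xi_0=Z_0(\tau')$ and with $G'=G$ at $\tau$.

Suppose that $E*$ has distinct eigenvalues at $\tau'$. Then $Z_0(\tau')$ is a column of the series $R$ of Theorem \ref{GT}(3). Since $G'$ and $R$ are both unitary, $G'^{-1}R=1\oplus R'$. Hence
\[
\widehat{G'}{}^{-1}\cA_{\tau'}=\cD\otimes\widehat{R'}\cD^{\otimes(11-d)} .
\]
By Theorem \ref{GT}(1), the correlators of the left-hand side are holomorphic in $\tau'$. They are polynomial in $w$ and in the inverse of $\det(G'(0)w(0)*)$. So the splitting survives in the limit $\tau'\to\tau$. By (\ref{det}) and (\ref{leading}), the limit of this determinant is proportional to $(\xi_0,w(0))(\xi_+,w(0))^{11-d}$, which gives the stated denominators. Holomorphy and $W$-invariance are inherited from $G$ and $\cA_\tau$.
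\end{proof}

\subsection{Monomiality}
Correlators without a superscript will refer to $\cZ_\tau$ at the vacuum $\xi_-$. At this vacuum the approximating semisimple potentials come from cohomological field theories $\Omega$ with unit $\xi_-$. For a tautological class $\Theta$ on $\Mb_{g,n}$, the integral $\int\Theta\cdot\Omega_{g,n}(v_1,\dots,v_n)$ is a universal polynomial in the correlators. Indeed, strata are treated by the splitting axiom, and $\kappa$-classes by adding points which carry the unit. We denote the limit of this integral by
\[
\la v_1,\dots,v_n\mid\Theta\ra_g .
\]
These limits obey the splitting and the unit axioms.

We put $c=2-2\sigma$, and assign the degrees $0$, $c/2$, $c$ to $\xi_-$, $\Pi$, $\xi_+$.

\begin{proposition}\label{monomial}
\,
\begin{enumerate}
\item $\la\xi_+,v,v'\ra_0=(\xi_+,v)(\xi_+,v')$.
\item If the $v_i$ are homogeneous and $\Theta$ has dimension $r$, then
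\[
\la v_1,\dots,v_n\mid\Theta\ra_g=\mathrm{const}\cdot S^k,\qquad k=\gamma\Big(r-(g-1)c-\sum\deg v_i\Big).
\]
If the constant is nonzero, then $k\in\Z$ for $d=2,3$, and $k\in\frac12\Z$ for $d=1$.
\item If $\Theta$ is a monomial in $\psi$- and $\kappa$-classes and $\pi$ forgets the last point, then
\[
\partial_S\la v_1,\dots,v_n\mid\Theta\ra_g=\la v_1,\dots,v_n,\xi_+\mid\pi^*\Theta\ra_g .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply (\ref{gauge}) to Theorem \ref{GT}(2) and Lemma \ref{unitary}. The operator $\widehat{\pr_0/z}$ annihilates $\cD$ by the string equation. So $\cZ_\tau$ depends only on $S$, and $\partial_S\cZ=\widehat{J/z}\,\cZ$ up to a scalar multiple of $\cZ$. The genus $0$ terms quadratic in $q_0$ give (1). The other terms give
\[
\partial_S\la v_1\psi^{j_1},\dots\ra_g=\la v_1\psi^{j_1},\dots,\xi_+\ra_g-\sum_{i:\,j_i>0}\la\dots,Jv_i\,\psi^{j_i-1},\dots\ra_g .
\]
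By (1) and the comparison formula for $\psi_i$ and $\pi^*\psi_i$, this is (3) for $\psi$-monomials. The case of $\kappa$-classes follows by adding points with the unit.

By the dimension axiom, the functions $\cF_g$ of $\cA_\tau$ satisfy
\[
\cF_g^{Q,T}(q(z))=Q^{1-g}\cF_g^{1,T}(Q^\mu q(Qz)),
\]
up to a constant if $g=1$. By (\ref{Ghom}) and (\ref{edge}), the same holds for $\cZ$ with $\mu_0$ in place of $\mu$. This rescaling sends the vacuum $\xi_-$ to $Q^\sigma\xi_-$. The eigenvalue of $\mu_0$ on $v_i$ is $\deg v_i-1+\sigma$. Hence, for fixed $T$, the correlator $\la v_1\psi^{j_1},\dots,v_n\psi^{j_n}\ra_g$ is homogeneous in $Q$ of degree
\[
1-g+\sum(j_i+\deg v_i-1+\sigma)+\sigma(2-2g-n)=(2\sigma-1)k,
\]
where $r=3g-3+n-\sum j_i$. Since it depends only on $S=Q^{2\sigma-1}s$, it is proportional to $S^k$. The exponent $k$ is additive under splitting and is unchanged by adding points with the unit. So (2) extends to all $\Theta$.

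If $n_+$ insertions are $\xi_+$ and $n'$ insertions belong to $\Pi$, then $\gamma c=\gamma+1$ gives
\begin{equation}\label{k}
k=\gamma r-(\gamma+1)\big(g-1+n_++\tfrac12n'\big).
\end{equation}
For $d=3$ this is an integer. For $d=1,2$ we have $-1\in W$, so only even $n'$ can contribute, and the claim about $k$ follows.
\end{proof}

By (1), the unit axiom and $W$-invariance, the three-point correlators of genus $0$ are constants. They define on $V$ the algebra with unit $\xi_-$ in which
\begin{equation}\label{resalg}
y\cdot y'=(y,y')\xi_+,\qquad \xi_+\cdot y=\xi_+\cdot\xi_+=0 .
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{moments}}\label{sect-main}
\subsection{The graph sum}\label{graphs}
We set $Q=1$, so that $t=T$ and $S=s$. By Proposition \ref{split}, the derivatives of $F_g$ are sums over stable graphs with vertices of two kinds, $\cD$ and $\cZ$. The vacuum is $G^{-1}\one=w_0\xi_0+w_-\xi_-+w_+\xi_+$, where
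\[
w_0(z)=(\one,G(-z)\xi_0),\qquad w_\mp(z)=(\one,G(-z)\xi_\pm).
\]
In particular, $w_0(0)=\omega$ and $w_-(0)=\beta$. By (\ref{linear}) and (\ref{G}), the coefficients of $G\xi_0$, $G\xi_+$ and $\beta G\xi_-$ are polynomials in $T$.

By homogeneity and Taylor's formula, a $\cZ$-vertex of genus $g$ with $n$ half-edges and legs contributes
\begin{equation}\label{vertex}
\sum_{p\ge0}\frac{\beta^{2-2g-n-p}}{p!}\,\la\dots,\underbrace{\zeta,\dots,\zeta}_p\ra_g,\qquad
\zeta=\psi\,(\beta-w_-(\psi))\,\xi_--\psi\,w_+(\psi)\,\xi_+ .
\end{equation}
This sum is finite by the polynomiality in Proposition \ref{split}. We call the last $p$ insertions {\it extra}. They are combinations of $\xi_-\psi^j$ with $j\ge2$ and $\xi_+\psi^j$ with $j\ge1$. A $\cD$-vertex is given by the same formula with $\omega$ in place of $\beta$ and with $\zeta=\psi(\omega-w_0(\psi))$. For it, $p\le3g-3+n$.

Together with Proposition \ref{monomial}, this proves the following.

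\begin{lemma}\label{laurent}
For $2g-2+n>0$, the function $\partial_y^nF_g$ is a finite sum of powers $s^k$ with coefficients in $\C[T,(1-T)^{-1},\beta^{-1}]$. Each $k$ is a sum of exponents of nonzero correlators of $\cZ$. \qed
\end{lemma}

It remains to exclude a singularity at $s=0$, that is, at $T=-\rho$, and to estimate the other singularities.

\subsection{Proof of Theorem \ref{moments}}
\begin{proposition}\label{positive}
For $d=2,3$, every correlator $\la v_1,\dots,v_n\mid\Theta\ra_g$ with exponent $k<0$ vanishes.
\end{proposition}

\begin{proof}
We use lexicographic induction on $(g,n)$. For $(0,3)$ the claim follows from (\ref{resalg}).

If $\Theta$ comes from a boundary divisor, the correlator splits into correlators with smaller $(g,n)$. In each product one of them has a negative exponent, so the product vanishes. By Theorem \ref{Ionel}, we may thus assume that $\Theta$ is a monomial in $\psi$- and $\kappa$-classes of degree at most $\max(g-1,0)$.

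Suppose that $(g,n)\ne(1,1)$, that $v_n=\xi_+$, and that $\psi_n$ does not occur in $\Theta$. Let $\Theta'$ be the same monomial on $\Mb_{g,n-1}$. By Proposition \ref{monomial}(3), the correlator with $\pi^*\Theta'$ is the derivative of a correlator with exponent $k+1\le0$. The latter is zero or constant, so the former vanishes. Since $\kappa_j=\pi^*\kappa_j+\psi_n^j$, the difference $\Theta-\pi^*\Theta'$ is, modulo boundary classes, a combination of monomials which contain $\psi_n$ and all the $\psi$-classes of $\Theta$. Repeating this, we may assume that every point with the insertion $\xi_+$ carries a $\psi$-class. Thus $n_+\le\deg\Theta$.

{\it The case $g\ge1$, $(g,n)\ne(1,1)$.} Here $r\ge2g-2+n$ and $n_+\le g-1$, and the insertions other than $\xi_+$ have degree less than $1$. As $c\le\frac32$ for $d=2,3$, we get
\[
k/\gamma\ge(g-1)(2-c)-n_+(c-1)\ge(g-1)(3-2c)\ge0 .
\]
So nothing is left to prove.

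{\it The case $g=0$, $n\ge4$.} Here $\Theta=1$ and $n_+=0$. By the unit axiom we may assume that all $v_i\in\Pi$. Then $k=\gamma((n-2)\sigma-1)$. This is negative only for $n=4$, and for $n=5$ if $d=2$. In the latter case the correlator vanishes, since $-1\in W$.

For $n=4$ we compute $\partial_y^4F_0$ by the graph sum, and first check that the terms of (\ref{vertex}) with $p\ge1$ vanish. In all of them $r\le1$. If $r=0$, the term is zero by (\ref{resalg}). If $r=1$, all the extra insertions are $\xi_+\psi$, and we write the $\psi$-monomial as a combination of one-dimensional strata. Each stratum gives a multiple of a four-point correlator with an insertion $\xi_+$. This is the $S$-derivative of a constant, and so it is zero.

Hence the one-vertex graph gives $\beta^{-2}\la y,y,y,y\ra_0$. In each of the three two-vertex graphs, a vertex gives the linear form $\beta^{-1}(y,y)(\xi_+,\cdot)$. By (\ref{leading}), the value of (\ref{edge}) for $v=v'=\xi_+$ and $\psi=\psi'=0$ is $\beta/\delta$. Thus
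\[
\partial_y^4F_0=\beta^{-2}\la y,y,y,y\ra_0+\frac{3(y,y)^2}{T+\rho^{-1}} .
\]
At $T=0$ the left-hand side is $3\rho(y,y)^2$ by (\ref{lines}). Since $s\ne0$ there, the monomial $\la y,y,y,y\ra_0$ is zero.

{\it The case $(g,n)=(1,1)$.} The only correlator in question is $\la\xi_+\ra_1$, with $k=-1$. We compute $\partial_TF_1=\partial_\nn F_1$ by the graph sum. The leg carries $G^{-1}(\psi)\nn=\beta^{-1}\xi_++O(\psi)$. By the genus $0$ case, only a $\cZ$-vertex of genus $1$ can produce a pole at $T=-\rho$. Its terms have $r\le1$, and we again expand them into strata. A stratum can keep a component of genus $1$ only if $r=1$. Then all the $p+1$ insertions are multiples of $\xi_+$, and this component has a single special point, which receives their product. For $p\ge1$ the product is zero. Therefore $\partial_TF_1-\beta^{-2}\la\xi_+\ra_1$ is regular at $T=-\rho$. By Theorem \ref{low}, so is $\partial_TF_1$. Hence $\la\xi_+\ra_1=0$.
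\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Every polynomial is a combination of the functions $m^j(y\alpha)^n$. The factor $m$ acts on the series as $D$, which preserves the ring in the statement. The cases with $2g-2+n\le0$ are covered by Theorem \ref{low} and (\ref{second}); note that $\varphi$ is a linear combination of $\varphi_1,\dots,\varphi_4$, and that the first moments vanish. So let $P=(y\alpha)^n$ and $2g-2+n>0$. We apply (\ref{FPhi}) and Lemma \ref{laurent}. The factor $T^{1-g}$ creates no pole, because $\Phi_g^P$ is a power series.

For $d=2,3$, Proposition \ref{positive} shows that only non-negative integer powers of $s$ occur, as required.

For $d=1$, we get $\Phi_g^P=f_1+f_2s^{1/2}$, where $f_1,f_2$ are rational in $T$ with finite poles only at $0$, $1$, $-5$ and $-\frac15$. In particular, $\Phi_g$ continues analytically along the segment $0\le x<e^{-1}$, which corresponds to $0\le T<1$. (For $g\le1$ this follows from Theorem \ref{low}.) The coefficients of $\Phi_g$ are non-negative, so by Pringsheim's theorem it converges for $|x|<e^{-1}$. The same is then true for $\Phi_g^P$, since $GW_{g,\alpha}\ge0$ and $y\alpha=O(m)$ on $\lay^m$. The map $T\mapsto Te^{-T}$ sends the disc $|T|<\frac14$ into the disc $|x|<e^{-1}$. So $\Phi_g^P$ is holomorphic at $T=-\frac15$, which is a simple zero of $s$. Hence $f_2=0$, and $f_1$ has no pole there.

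In both cases the resulting rational function is defined over $\Q$, since its Taylor coefficients are rational.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $g\ge2$. We know that $F_g=T^{g-1}\Phi_g$ is rational, with finite poles only at $T=1$ and $T=-\rho^{-1}$. The theorem is a consequence of the next three lemmas. The graphs now have no legs, and by (\ref{edge}) and (\ref{G}) no insertions from $\Pi$ occur. We denote the genus and the valence of a vertex $\mathsf v$ by $g_{\mathsf v}$ and $n_{\mathsf v}$.

\begin{lemma}\label{one}
As $T\to1$, we have $F_g\sim c_g(1-T)^{5-5g}$.
\end{lemma}

\begin{proof}
Only the $\cD$-vertices have poles at $T=1$, of order at most $5g_{\mathsf v}-5+2n_{\mathsf v}$. These numbers are positive, and their sum over all the vertices is $5g-5$ minus the number of edges. So the leading term comes from the graph with one $\cD$-vertex and no edges, with $p=3g-3$. It is
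\[
\frac{(-w_0'(0))^{3g-3}}{(3g-3)!\;\omega^{5g-5}}\int_{\Mb_{g,3g-3}}\psi_1^2\cdots\psi_{3g-3}^2 .
\]
Substitute $e^{dh/z}Z_0$ into (\ref{system}) at $T=1$. The first equation gives $(\nn,Z_0)=-\sqrt d\,z/(dh)+O(z^2)$, and then the third one gives $(\one,Z_0)=\sqrt d\,z/(dh)^2+O(z^2)$. So $-w_0'(0)=\sqrt d/(dh)^2$ at $T=1$. Since $\omega=\sqrt d\,(1-T)/(dh)$, the claim follows.
\end{proof}

\begin{lemma}\label{beta}
The pole of $F_g$ at $\beta=0$ has order at most $b(g-1)$.
\end{lemma}

\begin{proof}
In the edge bivector, the coefficient of an insertion $\xi_\pm$ is obtained by evaluating (\ref{edge}) on $\xi_\mp$. So each half-edge which carries $\xi_+\psi^j$ brings a pole of order at most $1$, and the other half-edges bring no pole.

Call a half-edge {\it plain} if it carries $\xi_-\psi^0$. As $G(0)\xi_+=\beta\nn$, the form (\ref{edge}) with $v=\xi_+$ and $\psi=0$ is equal to
\[
\beta\,\big(\nn,\,G(0)v'-G(-\psi')v'\big)/\psi'.
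\]
So an edge with at least one plain half gains a factor $\beta$. We may therefore count each plain half-edge as a zero of order $\frac12$.

Consider a term of (\ref{vertex}) at a $\cZ$-vertex of genus $g_{\mathsf v}$ and valence $n_{\mathsf v}$. Suppose that it has $p$ extra insertions, $l$ half-edges which are not plain, and $n_+$ insertions $\xi_+$ in total. Each extra insertion $\xi_+$ has a coefficient with at most a simple pole. So the order of the pole attributed to this term is at most
\[
(2g_{\mathsf v}-2+n_{\mathsf v}+p)+n_+-\tfrac12(n_{\mathsf v}-l)+k .
\]
We have $r=3g_{\mathsf v}-3+n_{\mathsf v}+p-\sum j_i$, where $\sum j_i$ is the total degree in $\psi$. Each extra insertion contributes at least $2$ to $\sum j_i+n_+$, and each half-edge which is not plain contributes at least $1$. Thus $r-n_+\le3g_{\mathsf v}-3+n_{\mathsf v}-p-l$. Substituting this into (\ref{k}), we bound the order by
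\begin{equation}\label{order}
(\gamma+\tfrac12)(2g_{\mathsf v}-2+n_{\mathsf v})-(\gamma-1)p-(\gamma-\tfrac12)l .
\end{equation}
The $\cD$-vertices are regular at $\beta=0$. Since the positive numbers $2g_{\mathsf v}-2+n_{\mathsf v}$ add up to $2g-2$, the total order is at most $(2\gamma+1)(g-1)$.
\end{proof}

\begin{lemma}\label{infinity}
As $T\to\infty$, we have $F_g=O(T^{2-2g})$.
\end{lemma}

\begin{proof}
The series $I(z)v=v-\frac zT(\one,v)\one$ is unitary and fixes $\one$. Its edge bivector is $-\frac1T\one\otimes\one$, and all the correlators $\partial_{t_0}^nF_{g'}$ with $n\ge1$ and $2g'-2+n>0$ vanish. So $\widehat I$ does not change $F_g$, and we may compute the graph sum with $IG$ in place of $G$. The vacuum remains the same.

As $T\to\infty$, the function $s$ tends to $\delta\ne0$. Let $A\one+B\e+C\nn$ be one of the columns $G\xi_0,G\xi_\pm$. By (\ref{linear}) and (\ref{G}), the coefficients of $A$, $B$ and $zC-TA$ are bounded. The corresponding column of $IG$ has the components
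\[
A-zC/T=O(T^{-1}),\qquad B=O(1),\qquad C=O(T).
\]
Hence the pairings of the columns of $IG$, and so all the edge terms, are bounded. The vacuum is $O(T)$, and $w_0(0)$, $w_-(0)$ have exact order $T$. By homogeneity, each vertex contributes $O(T^{2-2g_{\mathsf v}-n_{\mathsf v}})$, and the product of these contributions is $O(T^{2-2g})$.
\end{proof}

Lemmas \ref{one} and \ref{beta} give the denominator of $\Phi_g$ and the constant $c_g$. Lemma \ref{infinity} gives $\Phi_g=O(T^{3-3g})$, that is, $\deg U_g\le(b+2)(g-1)$. \qed

\begin{proof}[Proof of Corollary \ref{finite}]
The first claim follows from the bound on $\deg U_g$, and the formula for $N_{g,m}$ is the change of variable $x=Te^{-T}$ in Cauchy's integral. For $|x|\le e^{-1}$ we have $|T|\le1$. So the only singularity of $\Phi_g$ in this disc is $x=e^{-1}$, where $1-T\sim\sqrt{2(1-ex)}$. Singularity analysis \cite[Chapter VI]{FS} and Stirling's formula give the asymptotics.
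\end{proof}

\subsection{Few first values on cubic surfaces}
For $d=3$, Theorem \ref{low} gives
\[
N_{0,m}=27(3m-2)2^{m-1}m^{m-5},\qquad \Phi_1=\frac1{24}\log\frac{(1+T/2)^4}{1-T}-\frac T8 .
\]
The next statement illustrates how Theorem \ref{main} is applied.

\begin{proposition}
For cubic surfaces,
\[
\Phi_2=\frac{T^5(24+8T+3T^2+9T^3-2T^4)}{160\,(1-T)^5(2+T)^7}.
\]
\end{proposition}

\begin{proof}
There are no curves of genus $2$ and degree less than $5$. So, by Theorem \ref{main}, $\Phi_2=T^5f(T)/(160(1-T)^5(2+T)^7)$ with $\deg f\le4$. Summation of the Severi degrees (see \cite{Va}) over the $W$-orbits in the layers gives
\[
\begin{gathered}
N_{2,5}=27,\qquad N_{2,6}=270+72\cdot27+369=2583,\\
N_{2,7}=1080+432\cdot27+27\cdot28+216\cdot396+27\cdot3864=203364 .
\end{gathered}
\]
Hence $f=24+8T+3T^2+f_3T^3+f_4T^4$. The integral in $c_2$ equals $\frac7{240}$, which gives $f(1)=42$.

One more condition comes from (\ref{order}) with $\gamma=3$. A term can have a pole of order greater than $5$ at $T=-2$ only if all its vertices are $\cZ$-vertices with $p=l=0$. If there is an edge, such a vertex is $\la\xi_-,\dots,\xi_-\ra_{g_{\mathsf v}}$. It vanishes by the unit axiom, except possibly for $\la\xi_-\ra_1$. The latter is proportional to $S^3$ and has derivative $\la\xi_-,\xi_+\ra_1=0$, so it vanishes too. Therefore $T\Phi_2=\mathrm{const}\cdot\beta^{-2}s^5+O(\beta^{-5})$. This means that $f'(-2)+2f(-2)=0$, and we find $f_3=9$, $f_4=-2$.
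\end{proof}

These formulas give the following values of $N_{g,m}$.
\[
\begin{array}{c|ccccccc}
m&1&2&3&4&5&6&7\\ \hline
g=0&27&27&84&540&5616&82944&1608768\\
g=1&0&0&1&27&756&24060&875880\\
g=2&0&0&0&0&27&2583&203364
\end{array}
\]
They also give $N_{2,8}=15488172$. As a check, which is not used in the proofs, this number and $N_{1,7}$ agree with a class by class count by means of the node polynomials of \cite{KP}, after the reducible curves are subtracted.

\section{Concluding remarks}\label{concluding}
\subsection{On the residual theory}
The number $c=2-2\sigma$ equals $\frac53,\frac32,\frac43$ for $d=1,2,3$. This is the central charge of the quasi-homogeneous polynomial which defines $X$ in $\mathbb P(1,1,2,3)$, $\mathbb P(1,1,1,2)$ or $\mathbb P^3$. In view of the genus $0$ results of \cite{Ac}, it is natural to expect that $\cZ$ is the Fan--Jarvis--Ruan--Witten theory of this polynomial, with $S$ as the coordinate along the top class. We neither prove nor use this.

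\subsection{Other del Pezzo surfaces}\label{other}
For $d=4$, formula (\ref{F1}) gives
\[
24\,\Phi_1=5\log(1+T)-\log(1-T)-4T-\frac{2T}{1+T}.
\]
However, Theorem \ref{moments} fails for $d=4$. The group $W$ has a quintic invariant $P_5$, unique up to a factor, and no odd invariants of lower degree. The part of $F_0$ of degree $5$ in $y$ is $P_5(y)\Psi$, where $\Psi=Qf(T)$. The 16 lines give $f(0)\ne0$. For $v\in\HH_0$ and $y'\in\Pi$, the terms cubic in $y$ in the relation $(v*v,y'*y')=(v*y',v*y')$ give
\[
\partial_{v*v}\Psi+3(\partial_v^2u)\Psi=2(\partial_vu)(\partial_v\Psi).
\]
Take $v=E$ at a point with $u=0$. Then $\partial_vu=0$ and $\partial_v^2u=(Q\partial_Q\nn,E)=-4Q(1-T)$. By (\ref{E2}) we get $(1+T)^2f'=-(1+3T)f$, and so
\[
f=f(0)\,(1+T)^{-3}\,e^{2T/(1+T)} .
\]
Thus the series of fifth moments is elementary, but not rational in $T$. We do not treat the case $d=4$, $g\ge2$, and we make no claim for $d\ge5$.

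\end{document}
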